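\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}

\begin{document}

\title{Ergodic cellular automata, finite diagrams, and nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic cellular automaton is ergodic if it drives every probability
measure to the same limit. In dimension one, this property is known to be
equivalent to nilpotency, by an argument that rests on a theorem of Guillon and
Richard. We give a short self-contained proof of the equivalence. It needs
neither blocking words nor Baire's theorem. A union bound lets us cut finite
pieces out of a random space-time diagram, and these pieces are then pasted
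side by side and around one another.
\end{abstract}

{\noindent\bf AMS classification (2010):} Primary: 37B15. Secondary: 60J05, 68Q80.

\section{Introduction}

A \emph{deterministic cellular automaton} (DCA) on $\Z$ transforms a
bi-infinite sequence of letters by applying one local rule at all the positions
at once. There are two natural ways of saying that it forgets its initial
condition.

\medskip

\emph{Ergodicity and nilpotency.}
The first comes from Markov chains: a DCA is \emph{ergodic} if the law of the
configuration converges to a limit that does not depend on the initial law. The
second is combinatorial: a DCA is \emph{nilpotent} if only one configuration can
be seen at arbitrarily late times. Bu\v{s}i\'c, Mairesse $\&$
Marcovici~\cite[Theorem 3.3]{BMM} proved that the two notions agree on $\Z$, and
deduced that ergodicity is undecidable.

\medskip

\emph{Where the difficulty lies.}
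Ergodicity easily implies that each cell ends up in a fixed state $0$. The time
that this takes may depend on the configuration, and the problem is to bound it
uniformly. For this, \cite{BMM} quotes a theorem of Guillon $\&$
Richard~\cite{GR08,GR10}; see also~\cite[Theorem 1]{They}. Their method first
produces a \emph{blocking word}, which stops the flow of information whatever
surrounds it. The word is used to manufacture finite configurations that live
for a long time and then die. An inductive construction finally nests such
configurations, with margins chosen so that each one dies before the next one
reaches it.

\medskip

The present proof keeps the idea of nesting and makes two simplifications.

\emph{No blocking word.} It is enough to have two walls of zeros in one
well-chosen space-time diagram. They need not survive any change of the initial
configuration. We get them from the fact that three events of probability
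greater than $2/3$ have a common point.

\emph{No tracking of interactions.} We handle whole space-time diagrams rather
than evolving configurations. A single observation, Lemma~\ref{le-paste}, then
does both the cutting and the pasting, and infinitely many pieces can be pasted
in one go.

\medskip

Section~\ref{se-def} fixes the notation. Section~\ref{se-main} contains the
proof, followed by a comparison with earlier arguments.

\section{Deterministic cellular automata}\label{se-def}

Let $\A$ be a finite alphabet, and give $X=\A^{\Z}$ the product topology, for
which it is compact. A DCA is a map $P:X\to X$ of the form
\[
P(x)_i=f(x_{i-r},\dots,x_{i+r}),\qquad r\geq 1,\quad f:\A^{2r+1}\to\A\:.
\]
Any finite neighborhood fits in this form for $r$ large enough. We write $\mu P$
for the image under $P$ of a Borel probability measure $\mu$ on $X$.

\begin{defi}
The DCA $P$ is \emph{ergodic} if there is a unique probability measure $\pi$
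with $\pi P=\pi$, and if $\mu P^t(C)\to\pi(C)$ for every probability measure
$\mu$ and every cylinder $C$. It is \emph{nilpotent} if its \emph{limit set}
$\bigcap_{n\in\N}P^n(X)$ has exactly one element.
\end{defi}

\subsection*{Space-time diagrams}

A \emph{diagram} is a map $D:\Z\times\N\to\A$ such that
\begin{equation}\label{eq-rule}
D(i,t+1)=f\bigl(D(i-r,t),\dots,D(i+r,t)\bigr)
\qquad\text{for all } (i,t)\in\Z\times\N\:.
\end{equation}
We call $(i,t)$ the \emph{site} in column $i$ and row $t$, and we measure
distances between sites with the maximum norm. The diagrams are the maps
$D_x(i,t)=P^t(x)_i$ for $x\in X$, and they form a compact set. A diagram remains
a diagram if we translate it horizontally, or if we delete its first rows and
renumber the others from $0$.

Suppose that a letter $0$ satisfies $f(0,\dots,0)=0$. The \emph{support} of a
map $\Z\times\N\to\A$ is the set of sites where it is non-zero, and a diagram is
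\emph{finite} if its support is finite. The \emph{superposition} of maps with
disjoint supports agrees with each of them on its support and is $0$ elsewhere.

\begin{lemm}[Cut and paste]\label{le-paste}
Consider a finite or infinite family of maps $\Z\times\N\to\A$ whose supports
are pairwise at distance greater than $2r$. Their superposition is a diagram if
and only if each of them is a diagram.
\end{lemm}

{\it Proof.} The sites involved in one instance of \eqref{eq-rule} are within
distance $2r$ of each other, so at most one map of the family is non-zero
somewhere on them. If there is such a map, the superposition coincides with it
on these sites; if not, the superposition vanishes on them. Any map that
vanishes on these sites satisfies this instance of \eqref{eq-rule}.
\hfill$\square$

\section{Ergodicity and nilpotency}\label{se-main}

We begin with the easy implication.

\begin{prop}\label{pr-easy}
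A nilpotent DCA is ergodic.
\end{prop}

{\it Proof.} Let $\{z\}$ be the limit set. An accumulation point of an orbit
lies in each of the closed sets $P^n(X)$, so $P^t(x)\to z$ for every $x$. In
particular $P(z)=z$, and the Dirac measure $\delta_z$ is invariant. By dominated
convergence, $\mu P^t(C)\to\delta_z(C)$ for every $\mu$ and every cylinder $C$.
This also excludes any other invariant measure. \hfill$\square$

\medskip

The next lemma, which comes from~\cite{BMM}, is all that we retain from
ergodicity.

\begin{lemm}\label{le-col}
If $P$ is ergodic, there is a letter $0$ such that $f(0,\dots,0)=0$ and
\begin{equation}\label{eq-col}
\text{every column of every diagram is eventually equal to } 0\:.
\end{equation}
\end{lemm}

{\it Proof.} Let $C=\{y\in X\mid y_i=a\}$. The number $\delta_xP^t(C)$ is $1$ if
$D_x(i,t)=a$, and $0$ otherwise. It converges to $\pi(C)$, so it is eventually
equal to $\pi(C)$. Hence column $i$ of $D_x$ is eventually equal to a letter
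that does not depend on $x$. Taking $x$ constant shows that this letter does not
depend on $i$ either. Call it $0$. For large $t$, \eqref{eq-rule} reads
$0=f(0,\dots,0)$. \hfill$\square$

\begin{theo}\label{th-main}
A DCA on $\Z$ is ergodic if and only if it is nilpotent.
\end{theo}

{\it Proof.} In view of Proposition~\ref{pr-easy}, let $P$ be ergodic, and let
$0$ be given by Lemma~\ref{le-col}. We show that $P^n(X)=\{0^{\Z}\}$ for some
$n$, so that the limit set is $\{0^\Z\}$. Assume the contrary. We shall build a
diagram that violates \eqref{eq-col}.

\medskip

\emph{Step 1. For every $n$, there is a finite diagram $F_n$ with
$F_n(0,n)\neq 0$.}

Draw the letters of $x$ independently and uniformly. Call a block of $2r$
consecutive columns a \emph{wall} if $D_x$ vanishes on it from row $N$ onwards.
The probability that a given block is a wall does not depend on its position,
and by \eqref{eq-col} it tends to $1$ as $N\to\infty$. Fix $N$ such that it
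exceeds $2/3$.

Since $P^{N+n}(X)\neq\{0^\Z\}$, there is a word $w$ of length $2r(N+n)+1$ whose
occurrence in $x$, centered at $i$, forces $D_x(i,N+n)\neq0$. Almost surely $w$
occurs in $x_1x_2\cdots$. So, for $L$ large, each of the following three events
has probability greater than $2/3$:
\begin{itemize}
\item the word $w$ occurs in $x_1\cdots x_L$;
\item the columns $-2r+1,\dots,0$ form a wall;
\item the columns $L+1,\dots,L+2r$ form a wall.
\end{itemize}
Choose an $x$ for which all three hold, and delete the first $N$ rows of $D_x$.
The part of the support lying in the columns $1,\dots,L$ is now at distance
greater than $2r$ from the rest. By Lemma~\ref{le-paste}, we still have a diagram
after setting all the other columns to $0$. This diagram is finite by
\eqref{eq-col}, and it has a non-zero site in row $n$. Translate that site to
column $0$.

\medskip

\emph{Step 2. For every $m$, there is a finite diagram that vanishes on the box
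$B_m=[-m,m]\times[0,m]$ and has a non-zero site in column $0$.}

Let the diagram $D$ be an accumulation point of the sequence $(F_n)$. By
\eqref{eq-col}, $D$ vanishes on $[-m,m]\times[s,s+m]$ for some $s$. Then so does
$F_n$, for some $n\geq s$. Delete the first $s$ rows of this $F_n$.

\medskip

\emph{Step 3. Superposition.}

Choose finite diagrams $G_1,G_2,\dots$ one after the other by Step 2, each time
taking $m$ so large that $B_m$ contains all the sites within distance $2r$ of the
supports already chosen. By Lemma~\ref{le-paste}, their superposition is a
diagram. Each $G_k$ contributes a different non-zero site to its column $0$,
which contradicts \eqref{eq-col}. \hfill$\square$

\medskip

Kari~\cite{Kari} showed that no algorithm decides, from $\A$, $r$ and $f$,
whether a DCA on $\Z$ is nilpotent. As in~\cite{BMM}, this gives the following
consequence.

\begin{cor}
No algorithm decides whether a given DCA on $\Z$ is ergodic.
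\end{cor}

\paragraph{Relation to earlier proofs.}
Steps 1--3 use nothing about $P$ beyond the conclusion of Lemma~\ref{le-col}, so
they also reprove the theorem of Guillon $\&$ Richard for DCA on $\Z$. The plan
of isolating finite patterns between walls and then nesting them is
theirs~\cite{GR08,GR10}. Steps 2 and 3 are a shortened form of the second half
of that plan, which is also presented in \cite[Lemmas 1 and 2]{Salo12} and, with
Baire's theorem in place of the induction, in~\cite{Salo19}.
Lemma~\ref{le-paste} is the familiar gluing along zeros, called $0$-gluing by
Salo $\&$ T\"orm\"a~\cite{ST}, applied here in space-time.

The new ingredient is Step 1. In~\cite{GR10}, the walls come from a category
argument, which yields an open set of configurations with a common wall and thus
a blocking word. Here translation invariance and a union bound suffice. Studying
the columns of a DCA under a product measure goes back to Gilman~\cite{Gil}, but
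none of that theory is needed.

\medskip

{\bf Remark.} Step 1 is the only place where the dimension matters: two walls
enclose a bounded part of the line. Theorem~\ref{th-main} remains true on
$\Z^d$, by Salo's reduction to dimension one~\cite{Salo12}. On the other hand,
ergodicity cannot be weakened to uniqueness of the invariant measure, as an
example of T\"orm\"a~\cite{Tor} shows.

\end{document}
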